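\documentclass[11pt,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\hit{\mathcal{H}}
\newcommand\cc{\mathbb{C}}
\newcommand\ff{\mathbb{F}}
\newcommand\ww{\mathcal{W}}
\newcommand\diag{\mathrm{diag}}

\begin{document}

\mainmatter
\title{Height-Free Hitting Sets for Sums of Products of Powers, with Applications to Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Height-free hitting sets}
\maketitle

\begin{abstract}
A hitting set for a class of polynomials contains a non-root of every nonzero
member of the class. Koiran built hitting sets from roots of unity for the
polynomials $\sum_{j=1}^t c_j X^{\alpha_j}(a+bX)^{\beta_j}$ with rational
coefficients. The number of prime orders that he needs is quadratic in $t$ and
grows with the height of the $c_j$. We show that $O(t\log(d+t))$ prime orders
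are enough for arbitrary complex coefficients, where $d$ bounds the exponents.

We then treat sums of $t$ arbitrary products of powers of $D$ complex linear
factors. The roots of unity of order at most $(tD\log d)^{O(1)}$ form a hitting
set for this class. So do the integers $1,\ldots,8t^2D$, whatever the exponents.
Earlier hitting sets were cubic in $t$ and required real coefficients. Each
construction gives an exponential lower bound. The proofs use sign changes and
$p$-adic differential equations in place of heights.
\end{abstract}

\section{Introduction}

Identity testing and lower bounds for arithmetic circuits are closely
tied~\cite{HS82,KI04}. The link is simplest in the black-box setting. Call
$\hit$ a \emph{hitting set} for a class of polynomials if no nonzero member of
the class vanishes on all of $\hit$. Such a set is a deterministic identity
test. It is also a lower bound, because the nonzero multiples of
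$\prod_{x\in\hit}(X-x)$ must lie outside the class.

Koiran~\cite{Koi09} used this link to prove lower bounds for the expressions
\begin{equation}\label{special}
\sum_{j=1}^t c_j X^{\alpha_j}(a+bX)^{\beta_j}
\end{equation}
with rational $a$, $b$ and $c_j$, which arise in the factorization of lacunary
polynomials~\cite{KK05}. The exponents are written in binary, so the degree can
be exponential in the size of the expression.

In this paper we strengthen his theorem for~(\ref{special}) and extend it to the
much larger class
\begin{equation}\label{general}
\sum_{j=1}^t c_j \prod_{i=1}^D (X-a_{ij})^{\alpha_{ij}} .
\end{equation}
In other words, the only restriction is that each term has at most $D$ distinct
roots. The case $D=2$ already contains~(\ref{special}) and both generalizations
proposed at the end of~\cite{Koi09}, namely
$\sum_j c_j(a+bX)^{\alpha_j}(a'+b'X)^{\beta_j}$ and
$\sum_j c_jX^{\alpha_j}(a_j+b_jX)^{\beta_j}$.
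All coefficients are arbitrary complex numbers. The results carry over to every
field of characteristic zero, since the algebraic closure of a finitely
generated such field embeds in~$\cc$.

\subsection{Lower Bound Statement}

We first give a qualitative form of the lower bound. Let $\Phi_i$ be the $i$-th
cyclotomic polynomial.

\begin{theorem}\label{simple}
Let $f_n$ be a nonzero multiple of $\prod_{i=1}^{N_n}\Phi_i$. Suppose that $f_n$
has an expression~(\ref{general}) in which $t$, $D$ and the bit sizes of the
exponents are polynomial in $n$. Then $N_n$ is polynomially bounded in $n$.
The same holds for nonzero multiples of $\prod_{i=1}^{N_n}(X-i)$, with no
assumption on the exponents.
\end{theorem}

Nothing is assumed here about the size or the algebraic nature of the
coefficients. The precise statement is Theorem~\ref{main}. It rests on three
hitting sets, in which $d$ bounds the exponent of $X$ in each term.
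\begin{itemize}
\item[(i)] For~(\ref{special}), take the primitive $p$-th roots of unity for any
$26\,t\ln(d+17t^2)$ primes $p$. The main theorem of~\cite{Koi09} asks for at
least a constant times $t^2\log(tM)\log(d+t)$ primes, where $M$ bounds the
height of the rational tuple $(c_j)$.
\item[(ii)] For~(\ref{general}), take the roots of unity of order at most
$O(t^6D(t^2D+\log d))$. We know of no earlier polynomial-size hitting set of
roots of unity for this class, even with rational coefficients.
\item[(iii)] For~(\ref{general}), take the integers $1,\ldots,8t^2D$. The best
earlier sets that we know have size of order $t^3D$ and apply to real
coefficients only.
\end{itemize}
The proof of~(i) also settles a question of Chattopadhyay, Grenet, Koiran,
Portier and Strozecki~\cite{CGKPS}. They showed that a sum of $t$ linearly
independent terms $c_jX^{\alpha_j}(1+X)^{\beta_j}$ has valuation at most
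$\min_j\alpha_j+\binom t2$, gave examples reaching $\min_j\alpha_j+2t-3$, and
asked whether the truth is linear or quadratic. Their examples are optimal
(Corollary~\ref{valuation}).

\subsection{Main Ideas and Connections to Previous Work}

With real coefficients, any bound on the number of real roots gives a hitting
set. For~(\ref{special}), Avenda\~no~\cite{Ave09} proved the bound $6t-4$, later
sharpened by Bihan and El Hilany~\cite{BE17}. For this class over the reals,
their hitting sets remain smaller than ours. Koiran, Portier and
Tavenas~\cite{KPT15} used Wronskians to obtain the bound $t^3D/3+2tD+t$ for sums
of $t$ products of powers of $m$ real polynomials of degree at most $D/m$. More
recently, Binyamini, Kiro, Logunov, Novikov and Zakharov~\cite{BKLNZ} obtained
$4t^3D+t$ for sums of $t$ powers of positive polynomials of degree at most $D$.
The last two results allow real exponents, which ours do not. On the other hand,
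they say nothing about roots of unity, and they cannot be extended to complex
coefficients: the polynomial $(X+i)^n-(X-i)^n$ has $n-1$ real roots.

Wronskians also bound the multiplicities of roots~\cite{BM86,CGKPS}. This gives
lower bounds for polynomials with highly multiple roots, such as
$\prod_{i\le N}(X^i-1)$, but it gives no hitting set and does not apply to the
squarefree polynomials of Theorem~\ref{simple}. The recent Wronskian-based
hitting sets for multivariate sums of powers~\cite{BLMSSS,KST26} have size
polynomial in the degree, which is exponential in our setting.

Construction~(i) starts from Avenda\~no's observation that multiplication by
$1+X$ creates no sign change in a sequence of coefficients. We show that long
cancellations use up sign changes. The outcome is a gap theorem of linear width,
which can be applied modulo $X^p-1$.

For~(ii) and~(iii) we equip $\cc$ with a $p$-adic absolute value, for which all
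exponents are bounded by~1. Bounds for higher derivatives in terms of the
Wronskian go back to Dwork and Robba~\cite{DR80} (see also~\cite{Bez13}), and we
need only an easy case. Counting roots in residue discs is the method of
Coleman~\cite{Col85}. It was applied to sparse polynomials by
Lenstra~\cite{Len99} and combined with differential operators by Balakrishnan
and Dogra~\cite{BD19}. The gain of a factor $t$ in~(iii) comes from the fact
that one Wronskian is enough, whereas Rolle's theorem involves $t$ of them.

In~(ii) we exploit the congruence $X^p-1\equiv(X-1)^p$ modulo $p$, as in
Frenkel's proof of Chebotarev's theorem~\cite{Fre03}. Since there is no height
bound, the reduction of~(\ref{general}) may be degenerate at every prime that we
try. We therefore reduce the differential equation satisfied by the terms, and
control the degeneration through its $p$-curvature~\cite{Kat70}.

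\subsection{Organization of the Paper}

Section~\ref{background} collects facts on $p$-adic norms and Wronskians.
Sections~\ref{gap_section} and~\ref{padic_section} contain the technical work
for~(\ref{special}) and~(\ref{general}) respectively, and can be read
independently. The hitting sets are built in Section~\ref{hitting} and the lower
bounds are deduced in Section~\ref{lb_section}. We close with some limitations
and open questions.

\section{Background}\label{background}

Roots are counted with multiplicity unless they are called distinct. The
valuation of a rational function is its order at $0$. We write $\theta$ for the
derivation $X\,\frac{d}{dX}$.

\subsection{$p$-adic Norms}

Fix a prime $p$ and an extension $|\cdot|_p$ of the $p$-adic absolute value
to~$\cc$. Its residue field $\ff$ is algebraically closed of characteristic $p$.
The Gauss norm $\|\sum u_nX^n\|=\max_n|u_n|_p$ is multiplicative and extends to
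$\cc(X)$. It is invariant under $X\mapsto X+x_0$ when $|x_0|_p\le1$. A rational
function $u$ is \emph{integral} if $\|u\|\le1$, and it then has a reduction
$\bar u\in\ff(X)$. The same terms are used entrywise for matrices. Both
$\frac{d}{dX}$ and $\theta$ preserve integrality and commute with reduction.

We use two standard facts on a nonzero polynomial $u=\sum u_nX^n$. If $\|u\|=1$
and $|x_0|_p\le 1$, the number of its roots with $|x-x_0|_p<1$ is the order of
$\bar u$ at $\bar x_0$. The number of its roots with $|x|_p\le|p|_p$ is the
largest $n$ at which $|u_np^n|_p$ is maximal. We also use Legendre's formula:
the exponent of $p$ in $n!$ is $v_p(n!)=(n-s_p(n))/(p-1)$, where $s_p(n)$ is the
sum of the digits of $n$ in base $p$.

\begin{lemma}\label{residues}
Let $u\in\cc(X)$ be integral. The sum of the residues of $u$ in the disc
$|x|_p<1$ is integral, and it reduces to the residue of $\bar u$ at $0$.
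\end{lemma}
\begin{proof}
Write $u=P/(UV)$ with integral polynomials $P,U,V$, where $U$ is monic with all
its roots in the disc, and $V$ has norm 1 and no root in the disc. Then
$\bar U=X^n$ for some $n$, and $\bar V(0)\ne0$. The resultant of $U$ and $V$ has
absolute value 1. Hence $u=P_1/U+P_2/V$ with integral polynomials $P_1,P_2$ and
$\deg P_1<n$. The two quantities in the statement are the coefficients of
$X^{n-1}$ in $P_1$ and in $\bar P_1$. \qed
\end{proof}

\subsection{Wronskians}\label{wronskians}

Let $g_1,\ldots,g_t$ be linearly independent polynomials, each with at most
$D\ge1$ distinct nonzero roots, and let $y$ be the row vector
$(g_1,\ldots,g_t)$. Let $\ww$ be the matrix with rows
$y,\theta y,\ldots,\theta^{t-1}y$. Its determinant is $X^{\binom t2}W$, where
$W\ne0$ is the usual Wronskian. Define matrices $A$ and $C$ by
\[
\ww=A\,\diag(g_j),\qquad \theta\ww=C\ww .
\]
The first row of $A$ is $(1,\ldots,1)$, and $C$ is a companion matrix. Let $Q_j$
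be the monic squarefree polynomial whose roots are the nonzero roots of $g_j$,
and let $Q=Q_1\cdots Q_t$.

\begin{lemma}\label{degrees}
Column $j$ of $A$, multiplied by $Q_j^{t-1}$, consists of polynomials of degree
at most $(t-1)D$. We have
\[
\det\ww=g_1\cdots g_t\,R/Q^{t-1}
\]
for a nonzero polynomial $R$ of degree at most $t(t-1)D$. If $E=RQ$, then $E$
and the entries of $EC$ are polynomials of degree at most $t^2D$.
\end{lemma}
\begin{proof}
By induction on $i$, the function $Q_j^i\,\theta^i(g_j)/g_j$ is a polynomial of
degree at most $iD$. This gives the first two claims. It also shows that the
determinant of any $t$ of the rows $y,\ldots,\theta^ty$ equals
$g_1\cdots g_t\,R'/Q^t$ for a polynomial $R'$ of degree at most $t^2D$. By
Cramer's rule, the entries in the last row of $C$ have the form $\pm R'/E$. \qed
\end{proof}

\begin{lemma}\label{integrality}
Let $\partial$ be $\frac{d}{dX}$ or $\theta$. There are rational functions
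$u_1,\ldots,u_t$ of norm~1 such that $y$ is annihilated by the operator
\[
L=\bigl(\partial-\partial(u_t)/u_t\bigr)\cdots\bigl(\partial-\partial(u_1)/u_1\bigr).
\]
Every $\partial^ny$ is a combination of $y,\ldots,\partial^{t-1}y$ with integral
coefficients. The matrix $C$ is integral, and $\bar C$ has no pole at $0$.
\end{lemma}
\begin{proof}
Suppose that the product $L_{i-1}$ of the $i-1$ rightmost factors annihilates
$g_1,\ldots,g_{i-1}$. Its kernel has dimension at most $i-1$, so
$L_{i-1}g_i\neq0$. Take for $u_i$ a constant multiple of $L_{i-1}g_i$ of norm 1.
Then $L_i$ annihilates $g_1,\ldots,g_i$.

Each factor of $L$ is monic with integral coefficients, hence so is $L$. The
claim on $\partial^ny$ follows by induction on $n$. For $\partial=\theta$, the
last row of $C$ lists the lower coefficients of $-L$. Since
$\theta(\bar u_i)/\bar u_i$ has no pole at $0$, neither have the coefficients of
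$\bar L$. \qed
\end{proof}

\section{A Linear Gap Theorem}\label{gap_section}

Throughout this section $ab\ne0$. Let
$F=\sum_{j=1}^Tc_jX^{\alpha_j}(a+bX)^{\beta_j}$. We call an integer $k$ a
\emph{cut} if the terms with $\alpha_j\le k$ add up to the truncation of $F$ at
degree $k$, that is, to the sum of its monomials of degree at most $k$.

\begin{theorem}[Gap Theorem]\label{gap}
Let $I$ be a finite interval of integers such that no monomial of $F$ has its
degree in $I$. Then at most $2T$ elements of $I$ are not cuts. If $T\ge2$ and
$\min I\le\min_j\alpha_j$, the bound improves to $2T-3$.
\end{theorem}
\begin{proof}
After rescaling $X$ and the $c_j$, we may assume that $a=b=1$. Write
$F=\sum_{\beta\ge0}P_\beta(1+X)^\beta$, where
$P_\beta=\sum_{\beta_j=\beta}c_jX^{\alpha_j}$. The $P_\beta$ have at most $T$
monomials in all. Put
$U_\beta=\sum_{\gamma\ge\beta}P_\gamma(1+X)^{\gamma-\beta}$, so that $U_0=F$.
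Writing $u[k]$ for the coefficient of $X^k$ in $u$, we have
\begin{equation}\label{horner}
U_\beta[k]=U_{\beta+1}[k-1]+U_{\beta+1}[k]+P_\beta[k].
\end{equation}
The \emph{level} $\lambda(k)$ is the least $\beta\ge1$ with $U_\beta[k]\ne0$,
or $\infty$ if there is none. We say that $k$ is \emph{active} if its level is
finite. If $k$ is not active, the truncations of the $U_\beta$ and $P_\beta$ at
degree $k$ still satisfy~(\ref{horner}), so $k$ is a cut. It is therefore enough
to count the active elements of $I$, and we assume that there is at least one.

Multiply the $c_j$ by a complex constant chosen so that every nonzero
$U_\beta[k]$ acquires a nonzero real part, and then take real parts. This
preserves~(\ref{horner}), the levels and the hypothesis on $I$. We may thus
assume that all coefficients are real.

Let $k\in I$ be active, and let $\beta+1=\min(\lambda(k-1),\lambda(k))$. Then
$U_\beta[k]=0$, and there are two cases.
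\begin{itemize}
\item If $P_\beta[k]\ne0$, we call this monomial of $P_\beta$ \emph{cancelling}.
Its coefficient is the negative of $U_{\beta+1}[k-1]+U_{\beta+1}[k]$.
\item If $P_\beta[k]=0$, then $U_{\beta+1}[k]=-U_{\beta+1}[k-1]\ne0$, so $k$ and
$k-1$ both have level $\beta+1$. We say that $k$ is \emph{linked} to $k-1$.
\end{itemize}
Split the active elements of $I$ into \emph{runs}: maximal intervals in which
every element but the first is linked to its predecessor. The first element of a
run gives a cancelling monomial, except possibly when it is $\min I$. If there
are $\rho$ runs and $\kappa$ cancelling monomials, then $\kappa\ge\rho-1$.

We now follow the number of sign changes, zeros being ignored, while the
coefficient sequence of $U_{\beta+1}$ is transformed into that of $U_\beta$.
\begin{enumerate}
\item Insert between any two consecutive entries their sum. The number of sign
changes stays the same.
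\item Add the cancelling monomials of $P_\beta$ to the inserted entries. This
turns some entries into zeros, and creates no sign change.
\item For each run of level $\beta+1$, delete its old entries. If the run has
length $\ell$, these $\ell$ entries alternate in sign and are separated only by
zeros. Deleting them removes $\ell-1$ sign changes and creates at most one, so
the count drops by at least $\ell-2$.
\item Delete the other old entries. This creates no sign change.
\item Add the other monomials of $P_\beta$, one at a time. Each creates at most
two sign changes.
\end{enumerate}
Start from a large $\beta$, for which $U_{\beta+1}=0$, and descend to $\beta=0$.
The very first monomial added is not cancelling, and it creates no sign change.
The final count is nonnegative, so
\[
\sum_{\text{runs}}(\ell-2)\le2(T-\kappa-1).
\]
The number of active elements is therefore at most
$2T-2+2(\rho-\kappa)\le2T$.

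Suppose now that $\min I\le\min_j\alpha_j$. No integer below $\min I$ is active,
so $\kappa\ge\rho$. Moreover, when the leftmost run is deleted in step~3, all
entries to its left are zero (the nearest one was cancelled in step~2). For this
run the count drops by at least $\ell-1$. The bound becomes $2T-3$. \qed
\end{proof}

\begin{corollary}\label{valuation}
Suppose that $T\ge2$ and that no nonempty proper subsum of the terms of $F$ is
zero. If $F\ne0$, its valuation is at most $\min_j\alpha_j+2T-3$. If $F=0$, then
$\max_j\alpha_j\le\min_j\alpha_j+2T-3$.
\end{corollary}
\begin{proof}
Let $v$ be the valuation of $F$ in the first case, and $\max_j\alpha_j$ in the
second. A cut in $I=[\min_j\alpha_j,\,v-1]$ would give a nonempty proper subsum
equal to zero. Hence $I$ has at most $2T-3$ elements. \qed
\end{proof}

The next consequence turns a congruence into an identity.

\begin{proposition}\label{lifting}
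Let $f$ be given by~(\ref{special}), and let $n>2t$. If $X^n-1$ divides $f$,
there are integers $\alpha'_j\equiv\alpha_j\pmod n$ such that
$\sum_{j=1}^tc_jX^{\alpha'_j}(a+bX)^{\beta_j}=0$.
\end{proposition}
\begin{proof}
For a large integer $m$, let
\[
F=f\cdot\sum_{i=0}^{m-1}X^{ni}=(X^{nm}-1)\,\frac{f}{X^n-1}.
\]
It is a sum of $mt$ terms, with exponents $\alpha_j+ni$. If $e$ bounds $\deg f$
and all the $\alpha_j$, no monomial of $F$ has its degree in $I=[e,nm-1]$. By
Theorem~\ref{gap}, this interval contains at least $(n-2t)m-e$ cuts. For large
$m$ this exceeds $n$, so two cuts $k$ and $k+sn$ in $I$ are congruent modulo
$n$, with $s\ge1$. The terms with exponents in $(k,k+sn]$ add up to zero. Their
sum is
\[
(1+X^n+\cdots+X^{(s-1)n})\sum_{j=1}^tc_jX^{\alpha'_j}(a+bX)^{\beta_j},
\]
where $\alpha'_j$ is the representative of $\alpha_j$ in $(k,k+n]$. \qed
\end{proof}

\section{Two $p$-adic Nonvanishing Results}\label{padic_section}

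We use the notation of Section~\ref{wronskians}. The first result will serve for
integer points and the second for roots of unity.

\subsection{Roots in a Small Disc}

\begin{proposition}\label{disc}
Let $|x_0|_p\le1$, and let $w$ be the number of roots of the Wronskian $W$ with
$|x-x_0|_p<1$. If $t+w<p$, every nonzero linear combination $f$ of
$g_1,\ldots,g_t$ has at most $t+w-1$ roots with $|x-x_0|_p\le|p|_p$.
\end{proposition}
\begin{proof}
The argument uses only the linear independence of the $g_j$, so we may translate
and assume that $x_0=0$. Write $y=\sum_n y_nX^n$ with $y_n\in\cc^t$. For a set
$I$ of $t$ nonnegative integers, let $\Delta_I=\det(y_n)_{n\in I}$ and
$\sigma(I)=\sum_{n\in I}n$. By Lemma~\ref{integrality}, the polynomial
$\det(y^{(n)})_{n\in I}$ has norm at most $\|W\|$. Evaluating it at $0$ gives
\begin{equation}\label{minors}
|\Delta_I|_p\prod_{n\in I}|n!|_p\le\|W\|.
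\end{equation}
By the Cauchy--Binet formula, $W$ is a combination with integer coefficients of
the monomials $\Delta_IX^{\sigma(I)-\binom t2}$. The coefficient of $X^w$ in $W$
has absolute value $\|W\|$. Hence some set $I_0$ satisfies
$\sigma(I_0)=w+\binom t2$ and $|\Delta_{I_0}|_p\ge\|W\|$.

Choose $I$ to maximize $|\Delta_Ip^{\sigma(I)}|_p$, breaking ties in favor of
the largest $\sigma(I)$. Comparing $I$ with $I_0$ and using~(\ref{minors}), we
get
\[
\sum_{n\in I}\bigl(n-v_p(n!)\bigr)\le w+\binom t2 .
\]
Legendre's formula gives $n-v_p(n!)\ge\min(n,p-1)$. The $t-1$ smallest elements
of $I$ thus contribute at least $\binom{t-1}2$ to the sum. It follows that
$\min(\max I,\,p-1)\le w+t-1<p-1$, so $\max I\le w+t-1$.

Let $n>\max I$. By Cramer's rule and the choice of $I$, the vector $p^ny_n$ is a
combination of the basis $(p^my_m)_{m\in I}$ with coefficients of absolute value
less than 1. The coefficient $f_n$ of $X^n$ in $f$ is the value at $y_n$ of a
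fixed nonzero linear form. Therefore
$|f_np^n|_p<\max_{m\in I}|f_mp^m|_p$, and $f$ has at most $\max I$ roots in the
disc $|x|_p\le|p|_p$. \qed
\end{proof}

\subsection{Linear Independence on Roots of Unity}

Let $\mu_n$ denote the set of $n$-th roots of unity.

\begin{proposition}\label{coset}
Let $p>2t^4D$ be a prime, and let $q>t^4D$ be an integer prime to $p$. Suppose
that $g_1,\ldots,g_t$ are linearly independent over $\cc(X^p)$. Then for some
$\omega\in\mu_q$ they are linearly independent as functions on $\omega\mu_p$.
\end{proposition}

We begin with a normalization. Let $e_j$ be the number of roots of $g_j$ with
$|x|_p<1$. Multiplying $g_j$ by a power of $X^p$ affects neither the hypothesis
nor the conclusion, and it adds a multiple of $p$ to $e_j$. The residues of the
$e_j$ divide the cycle $\mathbb{Z}/p\mathbb{Z}$ into at most $t$ arcs, one of
which has length at least $p/t$. We may therefore assume that
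\begin{equation}\label{normal}
\max_je_j-\min_je_j\le p-p/t<p-2t^3D .
\end{equation}
We also scale the polynomial $E$ of Lemma~\ref{degrees} so that $\|E\|=1$. Then
$EC$ is a matrix of integral polynomials.

The first lemma provides a change of basis of low degree which remains
invertible after reduction.

\begin{lemma}\label{frame}
There are nonzero polynomials $h_1,\ldots,h_t$ of degree less than $2t^3D$ and
an invertible constant matrix $A_0$ such that $B=A\,\diag(h_j)A_0^{-1}$ is a
matrix of integral polynomials of degree less than $2t^3D$, with
$\det\bar B\ne0$.
\end{lemma}
\begin{proof}
Choose $x_0$ with $|x_0|_p=|E(x_0)|_p=1$, and let $A_0=A(x_0)$. The matrices
$A\,\diag(u_j)A_0^{-1}$, for $u\in\cc(X)^t$, form a space $\mathcal{U}$ of
dimension $t$ over $\cc(X)$. By Lemma~\ref{degrees}, it has a basis of
polynomial matrices of degree at most $(t-1)D$. Write this basis as the rows of
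a $t\times t^2$ array. Choose a $t\times t$ minor $H$ of largest norm, say on
the positions $s_1,\ldots,s_t$, and scale one basis element by a constant so
that $\|H\|=1$. Cramer's rule gives $N_1,\ldots,N_t\in\mathcal{U}$ such that
\begin{equation}\label{cramer}
HZ=\sum_{i=1}^tZ_{s_i}N_i\qquad\text{for all }Z\in\mathcal{U}.
\end{equation}
Each nonzero entry of $N_i$ is a $t\times t$ minor of the array, up to sign.
Thus $H$ and the entries of the $N_i$ are integral polynomials of degree at most
$t(t-1)D$.

The polynomial matrix $Y=\ww\,\ww(x_0)^{-1}$ lies in $\mathcal{U}$, and it
satisfies $Y'=(C/X)Y$ and $Y(x_0)=\mathrm{Id}$. The Taylor coefficients of $C/X$
at $x_0$ are integral. By induction, so are those of $Y$ of order less than $p$.
Let $m=t^3D<p$, and let $\tilde Y$ be the Taylor polynomial of $Y$ at $x_0$ of
degree less than $m$. Put
\[
B=\sum_{i=1}^t\tilde Y_{s_i}N_i\in\mathcal{U}.
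\]
Its entries are integral polynomials of degree less than $2t^3D$.
By~(\ref{cramer}) we have $B\equiv H\tilde Y$ modulo $(X-x_0)^m$. The reduction
of $H^t\det\tilde Y$ has order at most $t\deg H<m$ at $\bar x_0$, so
$\det\bar B\ne0$.

Finally, write $B=A\,\diag(h_j)A_0^{-1}$. The $h_j$ are nonzero because $B$ is
invertible. They form the first row of $BA_0$, so they are polynomials of degree
less than $2t^3D$. \qed
\end{proof}

For a row vector $v\in\cc(X)^t$, let $\nabla v=\theta v+vC$. Then
$\theta(v\ww)=(\nabla v)\ww$. With $\mathbf{e}=(1,0,\ldots,0)$, we have
$y=\mathbf{e}\ww$, and $\mathbf{e},\nabla\mathbf{e},\ldots,\nabla^{t-1}\mathbf{e}$
are the unit vectors. We also write $\nabla$ for the reduced operator on
$\ff(X)^t$, and we let $\psi=\nabla^p-\nabla$ be its $p$-curvature.

We will need Jacobson's formula~\cite{Jac37}: in an associative ring of
characteristic $p$, if $s$ and its iterated commutators with $\partial$ commute
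with one another, then
$(\partial+s)^p=\partial^p+s^p+(\mathrm{ad}\,\partial)^{p-1}(s)$.

\begin{lemma}\label{cyclic}
We have $\psi^t=0$. For every $\gamma\in\ff$, the vectors
$(\nabla+\gamma\psi)^i\mathbf{e}$, $0\le i<t$, are linearly independent over
$\ff(X)$.
\end{lemma}
\begin{proof}
Take $L$ as in Lemma~\ref{integrality}, with $\partial=\theta$. Identify
$v\in\ff(X)^t$ with the class of the operator $\sum_{i<t}v_i\theta^i$ modulo the
left multiples of $\bar L$. Then $\nabla$ is left multiplication by $\theta$.
The derivations $\theta^p$ and $\theta$ agree on $\ff(X)$, so $\theta^p-\theta$
is central in the ring of operators $\ff(X)[\theta]$. It is a left multiple of
$\theta$ and hence, by conjugation, of each factor
$\bar u_i\circ\theta\circ\bar u_i^{-1}$ of $\bar L$. Being central, it has its
$t$-th power among the left multiples of $\bar L$. Thus $\psi^t=0$.

We now change basis using Lemma~\ref{frame}. With $G_j=g_j/h_j$ we have
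$\ww=BA_0\,\diag(G_j)$. Applying $\theta$ gives
\begin{equation}\label{gauge}
CB=\theta B+BS,\qquad\text{where }S=A_0\,\diag\bigl(\theta(G_j)/G_j\bigr)A_0^{-1}.
\end{equation}
Since $\|\det B\|=1$, the matrix $S=B^{-1}(CB-\theta B)$ is integral. Its
reduction has a Laurent expansion $\bar S=\sum_nS_nX^n$ with three properties.
\begin{itemize}
\item[(a)] \emph{The $S_n$ commute.} Multiply $S$ by a common denominator of
norm 1. The coefficients of the resulting polynomial are integral matrices, all
diagonalized by $A_0$. The $S_n$ are $\ff$-linear combinations of their
reductions.
\item[(b)] \emph{$S_n=0$ for $n\le-p$.} Indeed, $\bar C$ has no pole at $0$, and
$\deg\det\bar B<2t^4D<p$.
\item[(c)] \emph{$S_0^p=S_0$.} Let $n_j$ be the number of roots of $h_j$ with
$|x|_p<1$, so that $0\le n_j<2t^3D$. By Lemma~\ref{residues}, applied to $S/X$,
the matrix $A_0\,\diag(e_j-n_j)A_0^{-1}$ is integral and reduces to $S_0$. It is
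annihilated by $\prod_\nu(Z-\nu)$, where $\nu$ runs over the distinct values of
$e_j-n_j$. By~(\ref{normal}) these integers are distinct modulo $p$, so the
reduction of this polynomial divides $Z^p-Z$.
\end{itemize}

Let $\nabla_Sv=\theta v+v\bar S$. By~(\ref{gauge}) we have
$\nabla_S(v\bar B)=(\nabla v)\bar B$. By~(a) and Jacobson's formula,
$\nabla_S^p-\nabla_S$ is right multiplication by
\[
\Psi=\bar S^p+\theta^{p-1}(\bar S)-\bar S=\sum_m(S_m^p-S_{pm})X^{pm}.
\]
Since $\psi^t=0$ and $t<p$, we have $\Psi^p=0$. The coefficients of $\Psi$
commute, so each of them has $p$-th power zero. For $m<0$, the coefficient of
$X^{pm}$ is $S_m^p$ by~(b). Hence the $t\times t$ matrix $S_m$ is nilpotent, and
$S_m^p=0$. The constant coefficient vanishes by~(c). We conclude that
$\Psi\equiv0\pmod{X^p}$.

Let $b_i=(\nabla^i\mathbf{e})\bar B$ for $0\le i<t$. These are the rows of
$\bar B$, so their entries are polynomials. As $\psi$ commutes with $\nabla$,
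\[
\bigl((\nabla+\gamma\psi)^i\mathbf{e}\bigr)\bar B
=\sum_{l=0}^i\binom il\gamma^l\,b_{i-l}\Psi^l\equiv b_i\pmod{X^p}.
\]
The determinant of these $t$ vectors is congruent modulo $X^p$ to $\det\bar B$,
a nonzero polynomial of degree less than $p$. It is therefore nonzero. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{coset}]
Let $\zeta$ be a primitive $p$-th root of unity and let $\pi=\zeta-1$, so that
$|\pi|_p^{p-1}=|p|_p$. Consider the difference operator
$\delta u=(u(\zeta X)-u(X))/\pi$. Fix $N\geq p$ larger than the degrees of the
$g_j$. By the binomial theorem, $\delta$ acts on polynomials of degree at most
$N$ as $\Lambda(\theta)$, where
\[
\Lambda(Z)=\sum_{n=1}^N\frac{\pi^{n-1}}{n!}\,Z(Z-1)\cdots(Z-n+1).
\]
Legendre's formula gives $|\pi^{n-1}/n!|_p=|\pi|_p^{s_p(n)-1}$. So $\Lambda$ is
integral, and only the terms in which $n$ is a power of $p$ survive reduction.
For $n=p^i$ with $i\ge1$, the product $Z\cdots(Z-n+1)$ reduces to
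$(Z^p-Z)^{p^{i-1}}$. Since $\psi^p=0$, we obtain
$\bar\Lambda(\nabla)=\nabla+\gamma\psi$ for some $\gamma\in\ff$.

Let $\Gamma=\det(\Lambda(\nabla)^i\mathbf{e})_{0\le i<t}$. Then
\begin{equation}\label{casorati}
\det(\delta^iy)_{0\le i<t}=\Gamma\,\det\ww .
\end{equation}
By Lemma~\ref{degrees} and induction, $E^n\nabla^n\mathbf{e}$ is a vector of
integral polynomials of degree at most $nt^2D$. Hence $\Gamma$ is an integral
polynomial divided by a power of $E$. Moreover $(\nabla+\gamma\psi)^i$ has
degree at most $pi$ in $\nabla$, so $\bar E^{\,p\binom t2}\bar\Gamma$ is a
polynomial of degree at most $p\binom t2t^2D$. It is nonzero by
Lemma~\ref{cyclic}.

Call a point of $\ff$ \emph{bad} if it is a root of $\bar E$, or if
$\bar\Gamma$ has a zero of order at least $p$ there. The number of bad points is
at most $(1+\binom t2)t^2D\le t^4D$. The $q$ elements of $\mu_q$ have distinct
reductions, so we can choose $\omega\in\mu_q$ such that $\bar\omega$ is not bad.

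Suppose that a nontrivial combination $f$ of the $g_j$ vanishes on
$\omega\mu_p$. Then so do all the $\delta^if$, and hence so does the left side
of~(\ref{casorati}). The $p$ points of $\omega\mu_p$ all reduce to $\bar\omega$.
They are therefore not roots of $E$, nor, by Lemma~\ref{degrees}, of $\det\ww$.
So they are roots of the numerator of $\Gamma$, and $\bar\Gamma$ vanishes to
order at least $p$ at $\bar\omega$. This contradicts the choice of $\omega$. \qed
\end{proof}

\section{Hitting Set Construction}\label{hitting}

We start with the expressions~(\ref{special}). The bound below has the same form
as the classical one for sums of $t$ monomials.

\begin{theorem}[Prime Orders]\label{hit_special}
Let $\mathcal{P}$ be a set of at least $26\,t\ln(d+17t^2)$ primes. The primitive
$p$-th roots of unity, for $p\in\mathcal{P}$, form a hitting set for the
polynomials~(\ref{special}) with $\alpha_j\le d$ for all $j$ (with
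$\alpha_j+\beta_j\le d$ if $a=0$).
\end{theorem}
\begin{proof}
If $ab=0$, the polynomial is a sum of $t$ monomials of degree at most $d$, and
we rewrite it with $a=b=1$ and $\beta_j=0$. So assume that $ab\ne0$. We prove
the following claim.
\begin{quote}
If $t\ge2$ and $f\ne0$ is given by~(\ref{special}) with $\alpha_j\le d$, then
$X^p-1$ divides $f$ for fewer than $13\,t\ln(d+4t^2)$ primes $p$.
\end{quote}
The theorem follows by applying the claim to $(X-1)f$, which has $2t$ terms and
exponents of $X$ at most $d+1$.

It is convenient to allow negative $\alpha_j$. The results of
Section~\ref{gap_section} remain valid, as one sees on multiplying by a power of
$X$. Among the expressions for $f$ with $s\le t$ terms and with all $\alpha_j$
in $[-2t(t-s),\,d+2t(t-s)]$, choose one for which $s$ is least. All its
coefficients $c_j$ are nonzero.

Let $p>2t$ be a prime such that $X^p-1$ divides $f$. Proposition~\ref{lifting}
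gives an identity $\sum_jc_jX^{\alpha'_j}(a+bX)^{\beta_j}=0$ with
$\alpha'_j=\alpha_j+pm_j$. Partition it into minimal vanishing subsums, and let
$J$ be the index set of the one that contains the first term. By
Corollary~\ref{valuation}, the integers $r_l=\alpha'_l-\alpha'_1$ satisfy
$|r_l|<2|J|$ for $l\in J$.

Let $J_0=\{l\in J: m_l=m_1\}$. Dividing the subsum by $X^{pm_1}$, we find that
\[
\sum_{l\in J_0}c_lX^{\alpha_l}(a+bX)^{\beta_l}
=-\sum_{l\in J\setminus J_0}c_lX^{\alpha_1+r_l}(a+bX)^{\beta_l}.
\]
If $|J_0|>|J|/2$, this identity shortens the expression for $f$, and the new
exponents are within $2t$ of $\alpha_1$. That contradicts the choice of $s$.
Hence $|J\setminus J_0|\ge|J|/2$. For each $l\in J\setminus J_0$, the integer
$\alpha_l-\alpha_1-r_l=p(m_1-m_l)$ is a nonzero multiple of $p$.

Now consider all pairs $(l,r)$ with $2\le l\le s$, $|r|<2t$ and
$\alpha_l-\alpha_1-r\ne0$. Give such a pair the weight $1/(|r|+1)$, and say that
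a prime \emph{uses} it if it divides $\alpha_l-\alpha_1-r$. We have just seen
that $p$ uses pairs of total weight at least
$\frac{|J|}2\cdot\frac1{2|J|}=\frac14$. The total weight of all pairs is at most
\[
(t-1)(2\ln(2t)+1)\le3(t-1)\ln(2t).
\]
Since $|\alpha_l-\alpha_1-r|\le d+4t^2$, a pair is used by at most
$\ln(d+4t^2)/\ln(2t)$ primes larger than $2t$. There are thus at most
$12(t-1)\ln(d+4t^2)$ primes $p>2t$ for which $X^p-1$ divides $f$. At most $t$
primes are less than or equal to $2t$, and the claim follows. \qed
\end{proof}

We turn to the general expressions~(\ref{general}). In the next two proofs we
may assume that the products $g_j=\prod_i(X-a_{ij})^{\alpha_{ij}}$ are linearly
independent. Otherwise we rewrite the polynomial in a basis extracted from them.
This lowers $t$, and the hypotheses remain satisfied.

\begin{theorem}[Roots of Unity]\label{hit_unity}
Let $q=t^4D+1$, and let $\mathcal{P}$ be a set of primes larger than $2t^4D$
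whose product exceeds $(td+t^2D)^{\binom t2}$. Then
$\bigcup_{p\in\mathcal{P}}\mu_{pq}$ is a hitting set for the
polynomials~(\ref{general}) in which every product $g_j$ has valuation at
most~$d$.
\end{theorem}
\begin{proof}
The span of the $g_j$ has a basis with distinct valuations
$\nu_1<\cdots<\nu_t$. Computing $\det\ww$ in this basis shows that its valuation
is at least $\sum_j\nu_j$. By Lemma~\ref{degrees}, its valuation is at most
$td+t^2D$. Hence
\[
0<\prod_{j<l}(\nu_l-\nu_j)\le(td+t^2D)^{\binom t2},
\]
and the $\nu_j$ are distinct modulo some $p\in\mathcal{P}$. The nonzero elements
of $\cc(X^p)$ have valuations divisible by $p$. So the new basis is linearly
independent over $\cc(X^p)$, and the same is true of the $g_j$. Since $q<p$,
Proposition~\ref{coset} applies. It shows that no nonzero combination of the
$g_j$ vanishes on all of $\mu_{pq}$. \qed
\end{proof}

\begin{theorem}[Integers]\label{hit_integers}
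The set $\{1,2,\ldots,8t^2D\}$ is a hitting set for all
polynomials~(\ref{general}).
\end{theorem}
\begin{proof}
By Bertrand's postulate there is a prime $p$ with $2tD<p\le4tD$. The discs
$|x-x_0|_p<1$, for $x_0=1,\ldots,p-1$, are disjoint and do not contain $0$.
Since $\deg Q\le tD$, at least $tD$ of them contain no root of $Q$. In these
discs the Wronskian $W$ has the same roots as the polynomial $R$ of
Lemma~\ref{degrees}. As $\deg R\le t(t-1)D$, one of them contains only
$w\le t-1$ roots of $W$.

Let $x_0$ be its center. We have $t+w<p$, so by Proposition~\ref{disc} a nonzero
combination of the $g_j$ has at most $2t-2$ roots with $|x-x_0|_p\le|p|_p$. It
cannot vanish at all of the $2t-1$ integers $x_0+ip$, $0\le i\le2t-2$. These
integers lie between $1$ and $8t^2D$. \qed
\end{proof}

\section{Lower Bound Theorem}\label{lb_section}

Each of the three hitting sets now yields a lower bound.

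\begin{theorem}[Main Lower Bound]\label{main}
Let $f\in\cc[X]$ be nonzero, and let $d\ge2$.
\begin{itemize}
\item[(i)] Suppose that $f$ has an expression~(\ref{special}) with
$\alpha_j\le d$ for all $j$ (with $\alpha_j+\beta_j\le d$ if $a=0$). If $f$ is a
multiple of $\prod_{p\in\mathcal{P}}\Phi_p$ for a set $\mathcal{P}$ of primes,
then $|\mathcal{P}|<26\,t\ln(d+17t^2)$.
\item[(ii)] Suppose that $f$ has an expression~(\ref{general}) in which every
product has valuation at most $d$. If $f$ is a multiple of
$\prod_{i=1}^N\Phi_i$, then $N=O(t^6D(t^2D+\log d))$, with an absolute implied
constant.
\item[(iii)] Suppose that $f$ has an expression~(\ref{general}). If $f$ is a
multiple of $\prod_{i=1}^N(X-i)$, then $N<8t^2D$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts~(i) and~(iii) restate Theorems~\ref{hit_special} and~\ref{hit_integers}.
For~(ii), Chebyshev's estimates give a bound $P=O(t^4D+t^2\log d)$ such that the
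primes in $(2t^4D,P]$ satisfy the hypothesis of Theorem~\ref{hit_unity}. All
points of the resulting hitting set have order at most $(t^4D+1)P$. Since $f$
does not vanish on that set, $N<(t^4D+1)P$. \qed
\end{proof}

Parts~(ii) and~(iii) contain Theorem~\ref{simple}. Part~(i) applies in
particular to the nonzero multiples of $\prod_{p\in\mathcal{P}}(X^p-1)$
considered in~\cite{Koi09}. For exponents of fixed bit size, it raises the lower
bound on $t$ from about $\sqrt{|\mathcal{P}|}$ to about $|\mathcal{P}|$, up to
logarithmic factors.

\section{Further Remarks}\label{remarks}

For roots of unity, the dependence on $d$ cannot be removed. If $d$ is the least
common multiple of $1,\ldots,N$, then $X^d-1$ is a multiple of
$\prod_{i\le N}\Phi_i$, and $\ln d\sim N$. The linear dependence on $\log d$ in
Theorem~\ref{main}(ii) is therefore optimal. We have made no attempt to optimize
the powers of $t$ and $D$ in that bound.

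Theorem~\ref{hit_integers} is also useful in several variables. Suppose that a
sum of $t$ powers of polynomials of degree at most $\Delta$ remains nonzero on a
curve parametrized by polynomials of degree at most $e$, as happens in the
construction of Kaplan, Shpilka and Tal~\cite{KST26}. Then $8t^2\Delta e$ points
of the curve are enough to detect this, however large the exponents are.

Two questions are left open.
\begin{enumerate}
\item Theorem~\ref{hit_unity} uses roots of unity of composite order $pq$. Do
prime orders suffice for~(\ref{general}), as they do for~(\ref{special})? Our
proof needs the factor $q$ in order to move away from the bad residue classes.
\item A hitting set for~(\ref{general}) must have at least $t$ points, because
a polynomial of degree $t-1$ is a sum of $t$ monomials. For fixed $D$, can the
size $O(t^2)$ in Theorem~\ref{hit_integers} be lowered to $O(t)$?
\end{enumerate}

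\end{document}
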